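\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The dispersion of the depolarizing channel with entangled codewords and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
King proved that entangled codewords do not increase the classical capacity of the depolarizing channel. It has been an open problem whether they can improve the next term, of order $\sqrt n$, in the amount of information carried by $n$ uses of the channel. We prove that they cannot, in any dimension, and we determine the term of order $\ln n$ as well. The same holds for all unital qubit channels. We also find the $\sqrt n$ term for a class of entanglement breaking and Hadamard channels that contains the optimal cloners. The majorization order that Lieb and Solovej used for coherent spin states does not survive tensor products, but we show that the weaker order defined by the determinants $\det(I+s\omega)$, $s>0$, does.
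\end{abstract}

\section{Introduction}

To send one of $M$ classical messages through $n$ uses of a quantum channel, one assigns to each message a state of the $n$ inputs, called a codeword, and measures the $n$ outputs. Let $M(n,\eps)$ be the largest $M$ for which this can be done with average error probability at most $\eps$. Precise definitions are in Section~\ref{sec:basic}.

For classical channels the expansion
\begin{equation}\label{eq:strassen}
\ln M(n,\eps)=nC+\sqrt{nV}\,G^{-1}(\eps)+O(\ln n)
\end{equation}
goes back to Strassen \cite{St}; see also \cite{Ha,PPV}. Here $G$ is the standard normal distribution function, $C$ is the capacity and $V$ is the {\it dispersion}. Tomamichel and Tan \cite{TT} found the first two terms for quantum channels when the codewords are product states. Their theorem allows entangled codewords only for image-additive channels, whose outputs can all be obtained by mixing outputs of product inputs.

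This leaves a natural question. Suppose entanglement between the inputs is known not to change $C$. Can it change the second term? To our knowledge the answer was not known even for the qubit depolarizing channel. {\it We shall prove that for depolarizing channels in every dimension, and for all unital qubit channels, it cannot.} In fact, entangled codewords gain at most $\ln\ln n+O(1)$ in $\ln M$ over a classical code.

Earlier work on these channels concerns the first term. King computed the capacity of unital qubit channels \cite{K1} and depolarizing channels \cite{K2}. Additivity for entanglement breaking channels is due to Shor \cite{Sh}, and it passes to their complements, the Hadamard channels \cite{Ho,KMNR}. A recent extension to phase-covariant channels is in \cite{Wu}. K\"onig and Wehner \cite{KW} and Wilde, Winter and Yang \cite{WWY} proved strong converses. These rest on the multiplicativity of the maximum of $\Tr\omega^p$ over outputs $\omega$, or of a weighted version of it. That controls exponential moments of $\ln\omega$ and gives $\ln M\leq nC+O(\sqrt n)$, but it does not give the Gaussian quantile in (\ref{eq:strassen}). For the erasure channel the second term was found by Wang, Fang and Tomamichel \cite{WFT}, by a different method.

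We take the question of output majorization from the proof by Lieb and Solovej \cite{LS1} of the Wehrl-type conjecture for Bloch coherent states. They do not estimate the entropy directly. They show instead that the output of a coherent state under a cloning channel majorizes all other outputs, so that it minimizes the trace of every concave function. The channel is built up in small steps. In each step an unknown operator is controlled only through an upper bound and its trace, as in the bathtub principle, and coherent states lose nothing in this estimate. The classical inequality then appears in the limit of many steps. See \cite{LS2,Ab,Re} for further majorization theorems of this kind.

Our argument has a similar shape: a step will be one use of the channel, and the limit will be the central limit theorem. If the output of a product state majorized all outputs of $n$ uses, (\ref{eq:strassen}) would follow at once. Such a statement holds for gauge-covariant bosonic Gaussian channels \cite{GHM}, but it is false for some unital qubit channels already when $n=2$ (Remark~\ref{rem:counter}). We therefore keep only the concave functions $x\mapsto\ln(1+sx)$. For these a bathtub inequality holds with {\it matrix} weights, which is what a tensor product requires. They also suffice for coding, because $\ln(1+sx)/(sx)$ is a smoothed step function of $\ln x$ whose width does not depend on $n$. The reduction of the depolarizing and unital qubit channels to dephasing channels is King's \cite{K1,K2}, and our bathtub inequality takes the place of the Lieb--Thirring trace inequality in his arguments and in \cite{K3}.

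We do not know whether the term $\ln\ln n$ can be removed. We also leave open the dispersion of general entanglement breaking channels, since our method needs the optimal average output to be proportional to the identity.

Section~\ref{sec:basic} contains the definitions and the theorems. The bathtub inequality is proved in Section~\ref{sec:bathtub}. In Section~\ref{sec:dephasing} we bring dephasing channels into a form to which it applies. The induction step is proved in Section~\ref{sec:main}, and the limit $n\to\infty$ is taken in Section~\ref{sec:limit}. A computation for qubit channels is in the appendix.

\section{Basic definitions and main results}\label{sec:basic}

All Hilbert spaces are finite dimensional. A channel $\Phi$ is a completely positive trace preserving map, and $D$ denotes the dimension of its output space. A code for $n$ uses consists of density matrices $\rho_1,\ldots,\rho_M$ on the $n$-fold tensor product of the input space, and operators $E_1,\ldots,E_M\geq0$ with $\sum_kE_k=I$. Its error probability is
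$$
\frac1M\sum_{k=1}^M\Tr\big[(I-E_k)\Phi^{\otimes n}(\rho_k)\big].
$$
The $\rho_k$ may be entangled in any way. For a density matrix $\omega$ we write
$$
S(\omega)=-\Tr\omega\ln\omega,\qquad V(\omega)=\Tr\omega(\ln\omega)^2-S(\omega)^2 .
$$

We consider four classes of channels.
\begin{itemize}
\item[(a)] The {\it depolarizing} channels on $\C^d$, $d\geq2$,
$$
\Delta_\lambda(\rho)=\lambda\rho+(1-\lambda)(\Tr\rho)I/d,\qquad -1/(d^2-1)\leq\lambda\leq1 .
$$
\item[(b)] The {\it unital qubit} channels, i.e., channels on $\C^2$ with $\Phi(I)=I$. Such a channel acts linearly on Bloch vectors, and we let $\lambda$ be the norm of this linear map.
\item[(c)] The {\it entanglement breaking} channels $\Phi(\rho)=\sum_x\Tr(F_x\rho)\,\omega_x$, where $F_x\geq0$, $\sum_xF_x=I$, and the $\omega_x$ are density matrices. An integral of this form can be replaced by a finite sum, by Carath\'eodory's theorem.
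\item[(d)] The {\it Hadamard} channels. If $\Phi(\rho)=\Tr_2W\rho W^*$ with an isometry $W$, then $\Phi^c(\rho)=\Tr_1W\rho W^*$ is called a complement of $\Phi$. A channel is Hadamard if it has an entanglement breaking complement.
\end{itemize}

Recall that a density matrix $\alpha$ majorizes $\omega$ if $\Tr f(\alpha)\leq\Tr f(\omega)$ for all concave $f$. In cases (a) and (b), with $d=2$ in the latter, there is an output $\alpha$ that majorizes all outputs. Its eigenvalues are
\begin{equation}\label{eq:alpha}
\lambda+\frac{1-\lambda}d,\quad\frac{1-\lambda}d,\quad\ldots,\quad\frac{1-\lambda}d .
\end{equation}
We have $V(\alpha)>0$ unless $\lambda=0$ or $\lambda=1$, in which case the channel is useless or can send a basis without error.

\begin{thm}[Entangled codewords do not change the dispersion]\label{thm:dispersion}
Let $\Phi$ be a depolarizing channel or a unital qubit channel with $\lambda\neq0,1$. Put $C=\ln d-S(\alpha)$ and $V=V(\alpha)$. For each $0<\eps<1$ there is a constant $c$ such that, for all large $n$,
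$$
-c\ \leq\ \ln M(n,\eps)-nC-\sqrt{nV}\,G^{-1}(\eps)-\tfrac12\ln n\ \leq\ \ln\ln n+c .
$$
The lower bound is attained with product codewords and a product measurement.
\end{thm}

For the other two classes we have the following result.

\begin{thm}[The dispersion of entanglement breaking and Hadamard channels]\label{thm:general}
Let $\Phi$ be entanglement breaking or Hadamard, and let $H=\min_\rho S(\Phi(\rho))$. Assume that $I/D$ is a convex combination of outputs of entropy $H$, and that $V(\omega)$ has the same value $V>0$ for all outputs $\omega$ of entropy $H$. Then for $0<\eps<1$
$$
\ln M(n,\eps)=n(\ln D-H)+\sqrt{nV}\,G^{-1}(\eps)+o(\sqrt n).
$$
If one output of $\Phi$ majorizes all the others, the remainder is $O(\ln n)$.
\end{thm}

The first assumption holds whenever $\Phi$ is covariant under a compact group that acts irreducibly on the output space.

\begin{remark}
Theorem~\ref{thm:general} applies, with remainder $O(\ln n)$, to the optimal cloners \cite{We}
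$$
\Phi^k(\rho)=\frac{d_N}{d_{N+k}}\,P(\rho\otimes I)P,\qquad N,k\geq1 .
$$
Here $\rho$ acts on ${\rm Sym}^N\C^d$, whose dimension is $d_N$, $I$ acts on ${\rm Sym}^k\C^d$, and $P$ projects onto ${\rm Sym}^{N+k}\C^d$. For $d=2$ these are the channels of \cite{LS1}. It is proved in \cite{LS1,LS2} that the output of a coherent state $u^{\otimes N}$ majorizes all outputs. Its nonzero eigenvalues are not all equal, so $V>0$. Finally, $\Phi^k$ is Hadamard (cf.\ \cite{Br}). Indeed, $P=d_{N+k}\int|u\rangle\langle u|^{\otimes(N+k)}du$ with the invariant probability measure on unit vectors, and this gives the complement
$$
\rho\mapsto d_N\int\langle u^{\otimes N}|\rho|u^{\otimes N}\rangle\,|\bar u\rangle\langle\bar u|^{\otimes k}\,du .
$$
\end{remark}

Both theorems come from an inequality that holds for each $n$. For $A\geq0$, $s\geq0$ and any channel $\Psi$ we define
$$
L_s(A)=\Tr\ln(I+sA)=\ln\det(I+sA),\qquad m_\Psi(s)=\min_\rho L_s(\Psi(\rho)),
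$$
where the minimum is over density matrices. The function $L_s$ is concave and depends only on the nonzero eigenvalues of $A$. The function $m_\Psi$ is continuous and concave, and $m_\Psi(0)=0$.

\begin{thm}[Adding one channel use]\label{thm:step}
Let $\Phi$ belong to one of the classes {\rm(a)--(d)} and let $\Psi$ be any channel. Then for all $s\geq0$
\begin{equation}\label{eq:step}
m_{\Phi\otimes\Psi}(s)\geq\min_\rho\,\Tr m_\Psi\big(s\Phi(\rho)\big).
\end{equation}
\end{thm}

\begin{cl}[Product inputs minimize the determinant]\label{cl:product}
Let $\Phi_1,\ldots,\Phi_n$ belong to the classes {\rm(a)--(d)}, and let $\alpha_i$ be an output of $\Phi_i$ that majorizes all its outputs. Then for every density matrix $\rho$ and all $s\geq0$
$$
\det\big(I+s(\Phi_1\otimes\cdots\otimes\Phi_n)(\rho)\big)\geq\det\big(I+s\,\alpha_1\otimes\cdots\otimes\alpha_n\big).
$$
\end{cl}

\begin{remark}\label{rem:counter}
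The corollary cannot be strengthened to majorization. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $\Phi$ be the unital qubit channel with $\Phi(\sigma_1)=\sigma_1/2$, $\Phi(\sigma_2)=0$, $\Phi(\sigma_3)=\sigma_3/2$. Then $\alpha$ has the eigenvalues $3/4$ and $1/4$. The input $\cos\theta|00\rangle+\sin\theta|11\rangle$ gives an output of $\Phi\otimes\Phi$ with eigenvalues
$$
\tfrac1{16}\big(5\pm\sqrt{16-15y^2}\big),\qquad\tfrac1{16}(3\pm y),\qquad\text{where } y=\sin2\theta .
$$
For $0<y<1/2$ the two largest have a sum greater than $3/4$, which is the corresponding sum for $\alpha\otimes\alpha$. That entangled inputs can help for two uses of a channel of this type was observed by Bennett, Fuchs and Smolin \cite{BFS}.
\end{remark}

\section{A bathtub inequality with matrix weights}\label{sec:bathtub}

A lower bound on the trace of a concave function is preserved when matrices are averaged with scalar weights. For the functions $L_s$ the weights may be matrices.

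\begin{lm}[Averages with matrix weights]\label{lm:bathtub}
Let $\tau_x\geq0$ and $B_x\geq0$ be finite families of matrices, and put $\tau=\sum_x\tau_x$. Let $m$ be a function on $[0,\infty)$ with $m(0)=0$ such that $L_s(B_x)\geq m(s)$ for all $x$ and all $s\geq0$. Then for all $s\geq0$
$$
L_s\Big(\sum_x\tau_x\otimes B_x\Big)\geq\Tr m(s\tau).
$$
\end{lm}

\begin{proof}
Replacing $\tau_x$ by $s\tau_x$, we may take $s=1$. We fill all the $B_x$ simultaneously up to a common level $b\geq0$, that is, we set
$$
A(b)=\sum_x\tau_x\otimes\min(B_x,b).
$$
This function is continuous and piecewise affine. It vanishes at $b=0$ and equals $\sum_x\tau_x\otimes B_x$ for large $b$. Except at finitely many points,
$$
A'(b)=\sum_x\tau_x\otimes P_x(b),
$$
where $P_x(b)$ is the spectral projection of $B_x$ for the interval $(b,\infty)$.

As in the induction step of \cite{LS1}, we use only an upper bound and a trace. The upper bound is $0\leq A(b)\leq b\,\tau\otimes I$. Since inversion reverses the operator order and $A'(b)\geq0$,
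\begin{align*}
\frac d{db}L_1(A(b))&=\Tr\big[(I+A(b))^{-1}A'(b)\big]\\
&\geq\sum_x\Tr\big[(I+b\tau)^{-1}\tau_x\big]\,\Tr P_x(b).
\end{align*}
Let $\mu_j$ be the nonzero eigenvalues of $\tau$, with orthonormal eigenvectors $|j\rangle$. Each $\tau_x$ vanishes on the kernel of $\tau$. Moreover, $\Tr P_x(b)$ counts the eigenvalues of $B_x$ above $b$, and hence
$$
\int_0^\infty\frac{\Tr P_x(b)}{1+b\mu_j}\,db=\frac1{\mu_j}L_{\mu_j}(B_x).
$$
Integration over $b$ therefore gives
$$
L_1\Big(\sum_x\tau_x\otimes B_x\Big)\geq\sum_j\sum_x\frac{\langle j|\tau_x|j\rangle}{\mu_j}\,L_{\mu_j}(B_x)\geq\sum_jm(\mu_j).
$$
In the last step we used $\sum_x\langle j|\tau_x|j\rangle=\mu_j$.
\end{proof}

If all the $B_x$ equal $B$ and $m(s)=L_s(B)$, both sides in the lemma equal $L_s(\tau\otimes B)$. Product states thus lose nothing in this estimate, which is why it can be repeated $n$ times.

\section{The dephasing representation}\label{sec:dephasing}

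Given an orthonormal basis $e_1,\ldots,e_d$ and $0\leq\lambda\leq1$, the dephasing channel is
$$
\cD(X)=\lambda X+(1-\lambda)\sum_a\langle e_a|X|e_a\rangle\,|e_a\rangle\langle e_a| .
$$
We say that $\cD$ is {\it unbiased} for a density matrix $\gamma$ if $\langle e_a|\gamma|e_a\rangle=1/d$ for all $a$.

\begin{lm}[The output of an unbiased dephasing channel]\label{lm:dephasing}
Let $\Psi$ be a channel, let $\rho$ be an input of $\cD\otimes\Psi$, and assume that $\cD$ is unbiased for $\Tr_2\rho$. If $\alpha$ has the eigenvalues (\ref{eq:alpha}), then
$$
L_s\big((\cD\otimes\Psi)(\rho)\big)\geq\Tr m_\Psi(s\alpha).
$$
\end{lm}

\begin{proof}
Write the positive matrix $(\id\otimes\Psi)(\rho)$ in block form with respect to the basis $e_a$, and factor it as $(W_aW_b^*)_{a,b}$. Since $\cD$ is unbiased, $\rho_a=d\langle e_a|\rho|e_a\rangle$ is a density matrix, and $d\,W_aW_a^*=\Psi(\rho_a)$.

Choose vectors $c_a\in\C^d$ with $\langle c_a|c_b\rangle=\lambda+(1-\lambda)\delta_{ab}$. Let $Y$ be the matrix with block rows $\langle c_a|\otimes W_a$. Then
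$$
YY^*=(\cD\otimes\Psi)(\rho),\qquad Y^*Y=\sum_a\frac{|c_a\rangle\langle c_a|}d\otimes d\,W_a^*W_a .
$$
These two matrices have the same nonzero eigenvalues. We apply Lemma~\ref{lm:bathtub} to the second, with $\tau_a=|c_a\rangle\langle c_a|/d$ and $B_a=d\,W_a^*W_a$. We have $L_s(B_a)=L_s(\Psi(\rho_a))\geq m_\Psi(s)$. The matrix $\sum_a\tau_a$ has the same eigenvalues as $(\langle c_a|c_b\rangle/d)_{a,b}$, and these are (\ref{eq:alpha}).
\end{proof}

The next lemma is due to King \cite{K1,K2}. We include a proof.

\begin{lm}[Decomposition into dephasing channels]\label{lm:king}
Let $\Phi$ belong to class {\rm(a)} or {\rm(b)}. Then $\Phi$ is entanglement breaking, or else $0\leq\lambda\leq1$ and, for every density matrix $\gamma$, $\Phi$ is an average of maps $X\mapsto U\cD(X)U^*$, where $U$ is unitary and $\cD$ is a dephasing channel with parameter $\lambda$ that is unbiased for $\gamma$.
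\end{lm}

\begin{proof}
We treat class (a) here and class (b) in the appendix. If $\lambda\leq0$, then $\Delta_\lambda$ is a convex combination of $\Delta_0$ and
$$
\Delta_{-1/(d^2-1)}(\rho)=d\int\langle u|\rho|u\rangle\,\frac{I-|u\rangle\langle u|}{d-1}\,du,
$$
so it is entanglement breaking.

Let $\lambda>0$, and work in an eigenbasis $f_1,\ldots,f_d$ of $\gamma$. For independent, uniformly distributed phases $\zeta_1,\ldots,\zeta_d$, let $\cD_\zeta$ be the dephasing channel in the basis
$$
e_a=d^{-1/2}\sum_j\zeta_je^{2\pi iaj/d}f_j .
$$
It is unbiased for $\gamma$. The average of $\zeta_j\bar\zeta_k\zeta_l\bar\zeta_r$ is $1$ if $(j,l)$ is a permutation of $(k,r)$, and $0$ otherwise. Therefore
$$
\E\,\cD_\zeta(X)=\lambda X+\frac{1-\lambda}d\big((\Tr X)I+X-\operatorname{diag}X\big).
$$
This has the same diagonal as $\Delta_\lambda(X)$, but its off-diagonal entries carry the factor $\lambda+(1-\lambda)/d$ in place of $\lambda$. We obtain $\Delta_\lambda$ by composing with the map $X\mapsto\nu X+(1-\nu)\operatorname{diag}X$, where $\nu=\lambda/(\lambda+(1-\lambda)/d)\leq1$. That map is an average of conjugations by diagonal unitaries.
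\end{proof}

\section{Proof of the theorem on tensor products}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\rho$ be an input of $\Phi\otimes\Psi$ and put $\gamma=\Tr_2\rho$.

Suppose first that $\Phi$ is entanglement breaking. Put $p_x=\Tr F_x\gamma$. For $p_x>0$ the matrix $\rho_x=p_x^{-1}\Tr_1[(F_x\otimes I)\rho]$ is a density matrix, and
$$
(\Phi\otimes\Psi)(\rho)=\sum_xp_x\omega_x\otimes\Psi(\rho_x),\qquad\sum_xp_x\omega_x=\Phi(\gamma).
$$
Lemma~\ref{lm:bathtub} gives $L_s((\Phi\otimes\Psi)(\rho))\geq\Tr m_\Psi(s\Phi(\gamma))$, which implies (\ref{eq:step}).

Suppose next that $\Phi$ is Hadamard. By concavity, the minimum that defines $m_\Psi(s)$ is attained at a pure input. For a pure input the outputs of a channel and of its complement have the same nonzero eigenvalues. Hence $m_\Psi=m_{\Psi^c}$, and likewise $m_{\Phi\otimes\Psi}=m_{\Phi^c\otimes\Psi^c}$. The case just treated yields
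$$
m_{\Phi\otimes\Psi}(s)\geq\min_\gamma\Tr m_\Psi(s\Phi^c(\gamma)).
$$
Since $m_\Psi$ is concave, this minimum is also attained at a pure $\gamma$. There we may replace $\Phi^c(\gamma)$ by $\Phi(\gamma)$, because $m_\Psi(0)=0$.

In the remaining cases Lemma~\ref{lm:king} writes $(\Phi\otimes\Psi)(\rho)$ as an average of matrices unitarily equivalent to $(\cD\otimes\Psi)(\rho)$, with $\cD$ unbiased for $\gamma$. By the concavity of $L_s$ and Lemma~\ref{lm:dephasing},
$$
L_s\big((\Phi\otimes\Psi)(\rho)\big)\geq\Tr m_\Psi(s\alpha).
$$
As $\alpha$ is an output of $\Phi$, this proves (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cl:product}]
We use induction on $n$. The case $n=1$ holds because $\ln(1+sx)$ is concave. Let $\Psi=\Phi_2\otimes\cdots\otimes\Phi_n$ and $\beta=\alpha_2\otimes\cdots\otimes\alpha_n$. By the induction hypothesis $m_\Psi(s)\geq L_s(\beta)$ for all $s$. If $\beta_j$ are the eigenvalues of $\beta$, then
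$$
\Tr m_\Psi(s\Phi_1(\rho))\geq\sum_jL_{s\beta_j}(\Phi_1(\rho))\geq\sum_jL_{s\beta_j}(\alpha_1)=L_s(\alpha_1\otimes\beta)
$$
for every input $\rho$ of $\Phi_1$. Now apply Theorem~\ref{thm:step}.
\end{proof}

\section{The limit of many channel uses}\label{sec:limit}

We write $m_n=m_{\Phi^{\otimes n}}$, with $m_0(s)=\ln(1+s)$. We first relate $m_n$ to the size of a code.

\begin{lm}[The determinant bounds the size of a code]\label{lm:code}
Suppose there is a code for $n$ uses of $\Phi$ with $M$ messages and error probability at most $\eps$. Then for all $t>0$
\begin{equation}\label{eq:code}
t\,m_n(1/t)\leq\eps+a\ln(1+1/a),\qquad a=tD^n/M .
\end{equation}
\end{lm}

\begin{proof}
Let $w_{kj}$ be the eigenvalues of $\Phi^{\otimes n}(\rho_k)$, and let $e_{kj}\in[0,1]$ be the diagonal entries of $E_k$ in a corresponding eigenbasis. Since $\ln(1+x)\leq x$,
$$
t\ln(1+w_{kj}/t)\leq(1-e_{kj})w_{kj}+t\,e_{kj}\ln(1+w_{kj}/t).
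$$
Sum over $k$ and $j$ and divide by $M$. The left side is then at least $t\,m_n(1/t)$, and the first term on the right becomes the error probability. For the second term we note that $\sum e_{kj}=D^n$ and $\sum e_{kj}w_{kj}\leq M$. By Jensen's inequality it is at most $(tD^n/M)\ln(1+M/(tD^n))$.
\end{proof}

The left side of (\ref{eq:code}) will be expressed through the function
\begin{equation}\label{eq:kappa}
\kappa(z)=e^{-z}\ln(1+e^z)\geq\max\{0,\,1-e^z/2\}.
\end{equation}
The {\it log-eigenvalue} of a density matrix $\omega$ is the random variable that equals $\ln\omega_j$ with probability $\omega_j$, where $\omega_j$ runs over the nonzero eigenvalues. It has mean $-S(\omega)$ and variance $V(\omega)$. Its third absolute moment is bounded in terms of the dimension.

Let $Z$ be a sum of $n$ independent copies of a finitely valued random variable with mean $-H$ and variance $V>0$. By the Berry--Esseen theorem there is a constant $K$ such that, for all $n$ and $z$,
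\begin{equation}\label{eq:BE}
\Big|\Prob[Z\leq z]-G\Big(\frac{z+nH}{\sqrt{nV}}\Big)\Big|\leq\frac K{\sqrt n},\qquad\E\,e^{-|Z-z|}\leq\frac K{\sqrt n}.
\end{equation}
The second bound follows from the first, with a larger $K$, by summing over unit intervals. For large $n$ we define $t_\pm$ by
$$
G\Big(\frac{\ln t_\pm+nH}{\sqrt{nV}}\Big)=\eps\pm\frac{2K+5}{\sqrt n}.
$$
Then
\begin{equation}\label{eq:t}
\ln t_\pm=-nH+\sqrt{nV}\,G^{-1}(\eps)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dispersion}]
Here $D=d$ and $H=S(\alpha)$. Let $Z$ be the sum of $n$ independent copies of the log-eigenvalue of $\alpha$. By Corollary~\ref{cl:product}, (\ref{eq:kappa}) and (\ref{eq:BE}),
\begin{align*}
t_+m_n(1/t_+)&\geq t_+L_{1/t_+}(\alpha^{\otimes n})=\E\,\kappa(Z-\ln t_+)\\
&\geq\Prob[Z\leq\ln t_+]-\tfrac12\E\,e^{-|Z-\ln t_+|}\geq\eps+n^{-1/2}.
\end{align*}
Lemma~\ref{lm:code} now gives $a\ln(1+1/a)\geq n^{-1/2}$ for $a=t_+D^n/M$. The function $a\ln(1+1/a)$ is increasing, and for large $n$ its value at $1/(\sqrt n\ln n)$ is less than $n^{-1/2}$. Hence
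\begin{equation}\label{eq:upper}
M(n,\eps)\leq t_+D^n\sqrt n\,\ln n .
\end{equation}
With (\ref{eq:t}) this is the upper bound.

The lower bound is classical, and we recall the argument of \cite{PPV}. In a suitable input basis and output basis, $\Phi$ acts as the channel on $\mathbb Z/d\mathbb Z$ that adds noise with distribution (\ref{eq:alpha}). Choose $M=\lfloor t_-D^n\sqrt n/K\rfloor$ codewords independently and uniformly, and decode by maximum likelihood. The logarithm of the probability of the actual noise string is distributed as $Z$. The number of noise strings of probability at least $e^z$ is
$$
\E\big[e^{-Z}1_{\{Z\geq z\}}\big]\leq Ke^{-z}/\sqrt n .
$$
Given $Z$, each other codeword is therefore at least as likely as the one sent with probability at most $KD^{-n}e^{-Z}/\sqrt n$. The expected error probability is thus at most
$$
\E\min\{1,t_-e^{-Z}\}\leq\Prob[Z\leq\ln t_-]+K/\sqrt n\leq\eps .
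$$
Some choice of the codewords does at least as well as the average, and (\ref{eq:t}) gives the lower bound.
\end{proof}

When there is no majorizing output, the minimizer in (\ref{eq:step}) may change from step to step. The sum of independent variables is then replaced by a martingale with a drift.

\begin{lm}[The limit without a majorizing output]\label{lm:martingale}
Under the assumptions of Theorem~\ref{thm:general}, fix a real number $x$ and let $\ln t=-nH+x\sqrt{nV}+\ln n$. Then
$$
\liminf_{n\to\infty}\,t\,m_n(1/t)\geq G(x).
$$
\end{lm}

\begin{proof}
Put $\kappa_l(z)=e^{-z}m_l(e^z)$, so that $\kappa_0=\kappa$. Theorem~\ref{thm:step} says that for each $l\geq1$ and $z$ there is an output of $\Phi$ whose log-eigenvalue $X$ satisfies $\kappa_l(z)\geq\E\,\kappa_{l-1}(z+X)$. Iterating from $l=n$ and $z=-\ln t$, we obtain
$$
t\,m_n(1/t)\geq\E\,\kappa(Z-\ln t),\qquad Z=X_1+\cdots+X_n .
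$$
Here, conditionally on $X_1,\ldots,X_{i-1}$, the variable $X_i$ is the log-eigenvalue of an output $\omega^{(i)}$ determined by $X_1,\ldots,X_{i-1}$. By (\ref{eq:kappa}) it suffices to show that
\begin{equation}\label{eq:claim}
\Prob\big[Z\leq-nH+x\sqrt{nV}\big]\geq G(x)-o(1).
\end{equation}

Let $\xi_i=X_i+S(\omega^{(i)})$ and $A_i=\sum_{l\leq i}(S(\omega^{(l)})-H)$. The $\xi_i$ are martingale differences with bounded conditional third absolute moments, the $A_i$ are nonnegative and nondecreasing, and
$$
Z=-nH-A_n+\sum_i\xi_i .
$$
The set of outputs is compact and $S(\omega)$, $V(\omega)$ are continuous. For each $\delta>0$ there is therefore a $K_\delta$ such that all outputs satisfy
$$
|V(\omega)-V|\leq\delta+K_\delta(S(\omega)-H).
$$

Define $\xi_i'=\xi_i$ if $A_i\leq n^{3/4}$. Otherwise let $\xi'_i=\pm\sqrt V$, with an independent symmetric sign. Since $A_i$ is determined by $X_1,\ldots,X_{i-1}$, the $\xi_i'$ are again martingale differences. The sum of their conditional variances differs from $nV$ by at most $\delta n+K_\delta n^{3/4}$, for every $\delta$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $(nV)^{-1/2}\sum_i\xi_i'$ converges in distribution to a standard normal variable.

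If $A_n\leq n^{3/4}$, then $Z\leq-nH+\sum_i\xi_i'$. If $A_n>n^{3/4}$, then $Z\leq-nH+x\sqrt{nV}$ unless $\sum_i\xi_i>n^{3/4}+x\sqrt{nV}$. The latter event has probability $O(n^{-1/2})$ by Chebyshev's inequality. This proves (\ref{eq:claim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $x>G^{-1}(\eps)$ and $t$ as in Lemma~\ref{lm:martingale}. By Lemma~\ref{lm:code}, $tD^n/M(n,\eps)$ stays bounded away from zero. Thus
$$
\ln M(n,\eps)\leq n(\ln D-H)+x\sqrt{nV}+O(\ln n).
$$
Letting $x$ decrease to $G^{-1}(\eps)$ gives the upper bound with remainder $o(\sqrt n)$. If an output $\alpha$ majorizes all others, then $S(\alpha)=H$ and $V(\alpha)=V$. The proof of (\ref{eq:upper}) applies without change and gives the remainder $O(\ln n)$.

The lower bound uses product codewords and follows from \cite{TT}; here is a short proof. Write $I/D=\sum_yp_y\omega_y$ with outputs $\omega_y$ of entropy $H$. Let $Z$ be the sum of $n$ independent copies of the log-eigenvalue of $\omega_y$, where $y$ is also random, with distribution $p$. Each summand has mean $-H$ and variance $V$, so (\ref{eq:BE}) and (\ref{eq:t}) apply.

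Choose $M=\lfloor t_-D^n/n\rfloor$ product codewords, with letters drawn independently from $p$. Let $\Pi_k$ be the spectral projection of the $k$th output for the interval $(t_-,\infty)$, so that $\Tr\Pi_k\leq1/t_-$. Decode with $E_k=\Sigma^{-1/2}\Pi_k\Sigma^{-1/2}$, where $\Sigma=\sum_l\Pi_l$, adding the projection onto the kernel of $\Sigma$ to $E_1$. The Hayashi--Nagaoka inequality \cite[Lemma 2]{HN} states that for all $\eta>0$
$$
I-E_k\leq(1+\eta)(I-\Pi_k)+(2+\eta+\eta^{-1})\sum_{l\neq k}\Pi_l .
$$
Take $\eta=n^{-1/2}$. The expectation of each output is $I/D^n$, and different codewords are independent. The expected error probability is therefore at most
$$
(1+\eta)\Prob[Z\leq\ln t_-]+\frac{4M}{\eta\,t_-D^n}\leq\Prob[Z\leq\ln t_-]+\frac5{\sqrt n}\leq\eps .
$$
By (\ref{eq:t}) this gives the lower bound with remainder $O(\ln n)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lm:king} for unital qubit channels}

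We write $[U]$ for the map $X\mapsto UXU^*$. The assertion is unchanged if $\Phi$ is composed with such maps on either side. By the singular value decomposition we may therefore assume that
$$
\Phi(\sigma_i)=\lambda_i\sigma_i,\qquad\lambda_3=\lambda\geq|\lambda_1|,|\lambda_2| .
$$
Complete positivity implies $|\lambda_1-\lambda_2|\leq1-\lambda$.

If $\lambda\leq1/3$, then $\sum_i|\lambda_i|\leq1$. In this case $\Phi$ is a convex combination of $\Delta_0$ and of channels that measure one $\sigma_i$ and prepare the same or the opposite eigenvector. It is thus entanglement breaking.

If $\lambda>1/3$, the point $(\lambda_1,\lambda_2)$ lies in the convex hull of
$$
\pm(\lambda,\lambda),\qquad\pm(2\lambda-1,\lambda),\qquad\pm(\lambda,2\lambda-1).
$$
The sign is changed by composing with $[\sigma_3]$, and the last two pairs are related by a rotation. The point $(\lambda,\lambda)$ is the depolarizing channel. It remains to treat $(2\lambda-1,\lambda)$, that is,
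$$
\Phi=\lambda\id+q[\sigma_2]+q[\sigma_3],\qquad q=\frac{1-\lambda}2,\quad p=\frac{1+\lambda}2 .
$$

This channel commutes with rotations about the first axis. We may hence assume that the Bloch vector $r$ of $\gamma$ has $r_2=0$. For a unit vector $e\perp r$, the map $\cD_e=p\id+q[e\cdot\sigma]$ is a dephasing channel with parameter $\lambda$ that is unbiased for $\gamma$. One such vector is $f=(0,1,0)$. Let $e$ be another one, with $e_2=0$. Then $\sigma_3(e\cdot\sigma)=e^{i\theta\sigma_2}$ for some real $\theta$, and
$$
\Phi=\frac qp\,[\sigma_3]\cD_e+\mathcal R,\qquad\mathcal R=\lambda\id+q[\sigma_2]-\frac{q^2}p\,[e^{i\theta\sigma_2}] .
$$
In the eigenbasis of $\sigma_2$, the map $\mathcal R$ multiplies the diagonal entries by $\lambda/p$. It multiplies the two off-diagonal entries by $z$ and $\bar z$, where $z=\lambda-q-(q^2/p)e^{2i\theta}$. Since $\lambda>1/3$ we have $\lambda>q$, and therefore
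$$
|z|\leq\lambda-q+\frac{q^2}p=\lambda\cdot\frac\lambda p .
$$
The map $[e^{i\phi\sigma_2}]\cD_f$ fixes the diagonal entries and multiplies the off-diagonal entries by $\lambda e^{\pm2i\phi}$. It follows that $\mathcal R$ is $\lambda/p$ times a convex combination of such maps. As $q/p+\lambda/p=1$, the lemma is proved. \hfill\qed

\end{document}
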